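\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\eps{\varepsilon}
\def\N{\mathbf{N}}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of convergence for the\\ $\Lambda$-lookdown model with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this paper is to give a short proof of the main theorem of Bah
and Pardoux on the $\Lambda$-lookdown model with selection: the proportion of
the disadvantaged type among the $N$ lowest levels converges to the unique
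solution of the $\Lambda$-Wright--Fisher SDE with selection. We build the model
from finite populations in which the dead are not replaced. Exchangeability at
fixed times and a union bound give almost sure convergence, locally uniformly in
time. The equation is then read off from the two lowest levels. The argument
allows $\Lambda$ to have an atom at $0$. We also reprove that fixation occurs in
finite time exactly when the $\Lambda$-coalescent comes down from infinity.
\end{abstract}

\section{Introduction}

This paper concerns the $\Lambda$-lookdown model with selection, an infinite
population with two types introduced by Bah and Pardoux \cite{BP}. We recall the
model and its background, and then explain how their main theorem will be proved.

Let $\Lambda$ be a finite measure on $[0,1]$. In the $\Lambda$-coalescent of
Pitman \cite{Pitman} and Sagitov \cite{Sagitov}, any $k$ given blocks out of $n$
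merge at rate
\[
\lambda_{n,k}=\int_{[0,1]}p^{k-2}(1-p)^{n-k}\Lambda(dp),\qquad 2\le k\le n.
\]
We write $\lambda=\Lambda([0,1])$, $c=\Lambda(\{0\})$, and
$\nu(dp)=p^{-2}\Lambda(dp)$ on $(0,1)$.

The lookdown construction of Donnelly and Kurtz \cite{DK96,DK99a} realizes the
corresponding forward population on levels $1,2,\dots$, in such a way that the
lowest $N$ levels evolve by themselves. A version with selection appears in
\cite{DK99b}. In \cite{BPS} for Kingman's coalescent, and in \cite{BP} for
general $\Lambda$, selection acts instead through deaths. A vacant level is
filled from above, so that no finite set of levels evolves by itself. This is
the main difficulty of the model.

Let $\eta_t(i)\in\{0,1\}$ be the type on level $i$ at time $t$. The value $1$
stands for the disadvantaged type $b$, and $0$ for the advantaged type $B$. The
variables $\eta_0(i)$ are i.i.d.\ Bernoulli with parameter $x\in(0,1)$. By de
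Finetti's theorem, this amounts to saying that they are exchangeable and that
their averages tend to $x$ a.s. There are two kinds of events, driven by Poisson
processes independent of each other and of $\eta_0$.
\begin{enumerate}
\item \emph{Births.} Let $P_p$ be the law of a random set $I\subset\N$
containing each level independently with probability $p$. Take a Poisson process
of points $(t,p,I,v)$ with intensity $dt\,\nu(dp)\,P_p(dI)\,dv$, where
$v\in(0,1)$. Each point is a \emph{multiple birth} at time $t$, with set of
participants $I$. The mark $v$ has no effect on the population. In addition,
each pair $I=\{i,j\}$ is the set of participants of a \emph{single birth} at
rate $c$. At a birth of either kind, the occupant of level $\min I$ stays in
place and puts an offspring of its own type on every other level of $I$. All
other individuals move onto the levels outside $I$, keeping their order.
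\item \emph{Deaths.} Each level receives crosses at rate $\alpha\ge0$. A cross
has no effect on an individual of type $0$. An individual of type $1$ hit by a
cross dies, and everybody above it moves down one level.
\end{enumerate}

Put $X^N_t=N^{-1}\sum_{i\le N}\eta_t(i)$. The main theorem of \cite{BP} (Theorem
3.5 there) says that, when $c=0$, the limit $X$ of $X^N$ is the unique solution of
\begin{equation}\label{sde}
X_t=x-\alpha\int_0^tX_s(1-X_s)\,ds
+\int_{[0,t]\times[0,1]\times(0,1)}p\,(\one_{u\le X_{s-}}-X_{s-})\,\bar M(ds,du,dp).
\end{equation}
Here $M$ is a Poisson measure with intensity $ds\,du\,\nu(dp)$, and $\bar M$ is
its compensated version.

The proof in \cite{BP} constructs $\eta$ by a case analysis on the trajectory of
the lowest individual of type $B$. It then writes an equation for $X^N$ with
binomial and hypergeometric jumps, proves tightness, and takes the limit of each
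term. We replace this by three observations.
\begin{itemize}
\item If we start with $N$ individuals and do not replace the dead, we get a
finite system which does evolve by itself. These systems are nested and
exchangeable, and they exhaust all levels.
\item $X^N$ jumps $O(N^2)$ times per unit of time, while a deviation from $X$ at
a fixed time is exponentially unlikely. A union bound therefore gives uniform
convergence, which also identifies the jumps of $X$.
\item The drift and the bracket of $X$ follow from the dynamics of $\eta_t(1)$
and $\eta_t(1)\eta_t(2)$. When $c=0$ the jumps account for the whole bracket,
and this is \eqref{sde}.
\end{itemize}
The outside results used for \eqref{sde} are de Finetti's theorem, Hoeffding's
inequality and standard stochastic calculus. The convergence obtained is almost
sure and locally uniform, whereas in \cite{BP} it is almost sure at fixed times
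and in law for the paths.

Several ingredients have earlier sources. A block of levels which shrinks at each
death is used in \cite{BP} to prove exchangeability, once the process has been
constructed; here it is the construction. The birth step of our Lemma
\ref{finite} is the usual lookdown argument \cite{DK99a,BBMST}. In the neutral
case, uniform convergence by means of exponential bounds goes back to Donnelly
and Kurtz \cite{DK99a}; see also \cite{Gufler}. Our version needs exchangeability
only at deterministic times. Projecting martingales of the particle system onto
its de Finetti measure is a standard device \cite{DK99a,EK}. Uniqueness, which
\cite{BP} quotes from Dawson and Li \cite{DL}, is proved here by the method of
Yamada and Watanabe \cite{YW}.

The closest recent work is that of Gonz\'alez Casanova, Offenstadt and
Siri-J\'egousse \cite{GOS}. They give a short criterion for exchangeability to be
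preserved when each new type is the minimum of a set of old types. With it they
build discrete lookdown models, which converge to a given Wright--Fisher process
by moment duality. The death rule above is not monotone in the types, so it is
not of that form. We also need neither a discretization of time nor the prior
existence of the limit.

Section 2 contains the construction and the exchangeability property. The main
theorem is proved in Section 3. In Section 4 we reprove the fixation criterion
of \cite[Theorem 4.3]{BP}. Section 5 gives the equation when $c>0$.

Throughout, $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$, and $a[n]$ denotes the first
$n$ entries of a sequence $a$. As in \cite{BP}, we assume $\Lambda((0,1))>0$ and
$\Lambda(\{1\})=0$. Unless otherwise stated, $c\ge0$ is arbitrary. We write $m$
for the point process of triples $(t,p,v)$, and $(\F_t)$ for the usual
augmentation of the filtration generated by $\eta_0$ and all the events.

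\section{Construction and exchangeability}

\subsection{Construction of the process}

An \emph{$n$-event} is a birth with $|I\cap[n]|\ge2$, or a cross on a level in
$[n]$. Two given levels take part in the same birth at rate $\lambda$. Hence the
$n$-events form a Poisson process of rate at most
\begin{equation}\label{rate}
\lambda\binom n2+\alpha n\le(\lambda+\alpha)n^2 .
\end{equation}
We say that a trajectory $\eta$ \emph{obeys the rules} if, for every $n$, the
vector $\eta_t[n]$ is right-continuous, is constant between $n$-events, and
changes at $n$-events as described in the Introduction.

The rules also act on finite words. A birth acts on a word of length $n$ through
$I\cap[n]$, and letters pushed above level $n$ are lost. A cross which hits a
letter $1$ deletes it, so that the word becomes shorter. Other crosses do nothing.
Let $w^N_t$ be the word obtained in this way from $\eta_0[N]$, and let $\ell^N_t$
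be its length. This word is well defined, since only $N$-events act on it.

\begin{proposition}\label{construction}
Almost surely, exactly one trajectory $\eta$ starts from $\eta_0$ and obeys the
rules. For all $t$, the word $w^N_t$ is a prefix of $\eta_t$, and
$\ell^N_t\uparrow\infty$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Each event preserves the relation ``is a prefix of''. So $w^N_t$ is a prefix of
$w^{N+1}_t$, and of $\eta_t$ for any $\eta$ which starts from $\eta_0$ and obeys
the rules.

Let $d^N$ start from $N$ and decrease by one at each cross on a level in $[d^N]$.
Then $\ell^N_t\ge d^N_t$, because whenever the two are equal, a cross which lowers
$\ell^N$ also lowers $d^N$. Now $d^N$ is a linear death process, so $d^N_t$ is
binomial with parameters $(N,e^{-\alpha t})$. Since $\ell^N_t$ is monotone in $N$
and in $t$, a.s.\ $\ell^N_t\uparrow\infty$ for all $t$.

The only candidate for $\eta_t$ is therefore the limit of the nested words
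$w^N_t$. It obeys the rules: as soon as $\ell^N_T>n$, the vector $\eta[n+1]$ is a
prefix of $w^N$ throughout $[0,T]$.
\end{proof}

\subsection{Exchangeability}

The result of this subsection is the following.

\begin{theorem}\label{exch}
For each $t\ge0$, the limit $X_t=\lim_NX^N_t$ exists a.s. Let $\G^0_t$ be
generated by $(X_s)_{s\le t}$ and by the points of $m$ up to time $t$. Given
$\G^0_t$, the variables $\eta_t(i)$, $i\ge1$, are i.i.d.\ Bernoulli with
parameter $X_t$.
\end{theorem}

We first treat the finite systems. Let $\mathcal E^N$ be the $\sigma$-field
generated by $m$ and by the time and nature (birth or cross) of each $N$-event.
Let $\HH^N_t$ be generated by $\mathcal E^N$ and by the length and the number of
ones of $w^N_s$, for all $s\le t$.

\begin{lemma}\label{finite}
Given $\HH^N_t$, the letters of $w^N_t$ are exchangeable.
\end{lemma}

\begin{proof}
Condition on $\mathcal E^N$. Each $N$-event then carries a random set $I\cap[N]$
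or a random level in $[N]$. These are independent of each other and of $\eta_0$,
and their laws are invariant under permutations of $[N]$.

The claim holds at time $0$, and we argue by induction on the $N$-events.
Condition also on the lengths and numbers of ones seen before the next event.
The current word $w$ has a known length $n$, is exchangeable, and is independent
of the set or level carried by that event.

Suppose that the event is a birth. Put $J=I\cap[n]$ and condition on $|J|=k$, so
that $J$ is a uniform $k$-subset of $[n]$. Nothing happens if $k\le1$. Otherwise,
given $J$, moving the letter $w(\min J)$ to the front does not change the law of
$w$. So the new word has the law of the word with $w(1)$ on all of $J$, and
$w(2),\dots,w(n-k+1)$ in order on $[n]\setminus J$. This word is exchangeable,
because $J$ is uniform and the letters $w(2),\dots,w(n-k+1)$ are exchangeable
given $w(1)$.

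Suppose that the event is a cross, on a uniform level $i\in[N]$. Given $w$, a
death occurs with probability $N^{-1}\sum_jw(j)$, which is already known. So
conditioning on the absence of a death does not change the law of $w$. If there
is a death, then given $i$ and $w(i)=1$, the remaining letters are exchangeable.

In both cases, conditioning further on the new number of ones, a symmetric
function of the letters, preserves exchangeability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exch}]
By the lemma, given $\HH^N_t$ and on $\{\ell^N_t\ge n\}$, the vector $\eta_t[n]$
is distributed as a sample drawn without replacement from $w^N_t$. Letting
$N\to\infty$ shows that $\eta_t$ is exchangeable. So $X_t$ exists by de Finetti's
theorem.

Let $Y^N_s$ be the proportion of ones in $w^N_s$, taken to be $0$ if the word is
empty. By Proposition \ref{construction}, $Y^N_s\to X_s$ a.s.\ for each $s$. Thus
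if $a\in\{0,1\}^n$ has $k$ ones, the formula for sampling without replacement gives
\[
\P\big(\eta_t[n]=a\mid\HH^N_t\big)\longrightarrow X_t^k(1-X_t)^{n-k}\quad\text{a.s.}
\]
Let $s_1,\dots,s_j\le t$, and let $h(m,y_1,\dots,y_j)$ be bounded, measurable,
and continuous in $y$. The variable $h(m,Y^N_{s_1},\dots,Y^N_{s_j})$ is
$\HH^N_t$-measurable, so dominated convergence yields
\[
\E\big[h(m,X_{s_1},\dots,X_{s_j})\,\one_{\eta_t[n]=a}\big]
=\E\big[h(m,X_{s_1},\dots,X_{s_j})\,X_t^k(1-X_t)^{n-k}\big].
\]
The monotone class theorem completes the proof.
\end{proof}

\begin{remark}
Just after a death which lowers $X^N$, level $N$ necessarily carries a $0$, and
the first $N$ types are in general not exchangeable. This is why we work with
$w^N$ and never write an equation for $X^N$.
\end{remark}

\section{Convergence to the $\Lambda$-Wright--Fisher SDE with selection}

\subsection{Uniform convergence}

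\begin{proposition}\label{uniform}
Almost surely, $X^N$ converges uniformly on every bounded time interval.
\end{proposition}

\begin{proof}
Fix $T$ and $N$, and put $\delta=N^{-1/4}$ and
$\Gamma_t=\max_{N\le K\le2N}|X^K_t-X^N_t|$. By Hoeffding's inequality
\cite{Hoeffding}, an average of $K$ i.i.d.\ Bernoulli variables is farther than
$\delta/2$ from its mean with probability at most $2e^{-K\delta^2/2}$. Theorem
\ref{exch} therefore gives, for every fixed $t$,
\[
\P(\Gamma_t>\delta)\le q_N:=2(N+1)e^{-\sqrt N/2}.
\]
The process $\Gamma$ is constant between $2N$-events. So each value that it takes
on $[0,T]$ is either $\Gamma_T$, or $\Gamma_{s-}$ for some $2N$-event $s\le T$.
Since $\Gamma_{s-}$ is $(\F_s)$-predictable, the compensation formula and
\eqref{rate} give
\begin{align*}
\P\Big(\sup_{t\le T}\Gamma_t>\delta\Big)
&\le\P(\Gamma_T>\delta)+4(\lambda+\alpha)N^2\int_0^T\P(\Gamma_s>\delta)\,ds\\
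&\le\big(1+4(\lambda+\alpha)N^2T\big)\,q_N .
\end{align*}
This bound is summable. By the Borel--Cantelli lemma, a.s.\ for all large $j$,
\[
\sup_{t\le T}\ \max_{2^j\le K\le2^{j+1}}|X^K_t-X^{2^j}_t|\le2^{-j/4}.
\]
Hence $(X^N)$ is uniformly Cauchy on $[0,T]$.
\end{proof}

From now on $X$ denotes this limit. It is c\`adl\`ag, and $X^N_{t-}\to X_{t-}$ for
all $t$. Let $(\G_t)$ be the usual augmentation of $(\G^0_t)$, so that
$\G_t\subset\F_t$. Apply Theorem \ref{exch} at time $t+\eps$ and let
$\eps\downarrow0$. Since $X$ and each $\eta[n]$ are right-continuous, we obtain:
\begin{equation}\label{iid}
\text{given $\G_t$, the $\eta_t(i)$, $i\ge1$, are i.i.d.\ Bernoulli with parameter $X_t$.}
\end{equation}

\begin{corollary}\label{jumps}
Almost surely, $X$ jumps only at multiple births. At the multiple birth
$(t,p,I,v)$, whose parent has type $\xi=\eta_{t-}(\min I)$, we have
$\Delta X_t=p\,(\xi-X_{t-})$.
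\end{corollary}

\begin{proof}
A cross or a single birth changes $X^N$ by at most $1/N$, which proves the first
claim. At a multiple birth, let $N\ge\min I$ and $k=|I\cap[N]|$. The $N$ lowest
levels now hold the former occupants of $[N-k+1]$ and $k-1$ offspring, so
\[
NX^N_t=(N-k+1)X^{N-k+1}_{t-}+(k-1)\xi .
\]
Divide by $N$ and use $k/N\to p$.
\end{proof}

\subsection{Identification of the limit}

To each multiple birth $(t,p,I,v)$, with parent of type $\xi$, we attach the number
\begin{equation}\label{defu}
u=\begin{cases}vX_{t-}&\text{if }\xi=1,\\
X_{t-}+v(1-X_{t-})&\text{if }\xi=0.\end{cases}
\end{equation}
Let $M$ be the point measure of the triples $(t,u,p)$. It is $(\G_t)$-adapted,
because $\xi=X_{t-}+\Delta X_t/p$. Here is the main theorem.

\begin{theorem}\label{main}
Assume $c=0$. Then $M$ is a $(\G_t)$-Poisson measure with intensity
$ds\,du\,\nu(dp)$, and the almost sure, locally uniform limit $X$ of $X^N$ is the
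unique $[0,1]$-valued solution of \eqref{sde}.
\end{theorem}

The proof rests on two lemmas, both valid for all $c\ge0$.

\begin{lemma}\label{noise}
$M$ is a $(\G_t)$-Poisson measure with intensity $ds\,du\,\nu(dp)$. At each of its
points $(t,u,p)$ we have $\Delta X_t=p\,(\one_{u\le X_{t-}}-X_{t-})$.
\end{lemma}

\begin{proof}
Write $u(\xi,X_{t-},v)$ for the right side of \eqref{defu}, and let
$H(s,u,p)\ge0$ be $(\G_s)$-predictable. The compensation formula in $(\F_s)$ gives
\[
\E\int H\,dM=\int ds\,\nu(dp)\,P_p(dI)\;
\E\int_0^1H\big(s,u(\eta_{s-}(\min I),X_{s-},v),p\big)\,dv .
\]
Fix $s$, $p$ and $I$. Almost surely $\eta_{s-}=\eta_s$ and $X_{s-}=X_s$, and by
\eqref{iid} the variable $\eta_s(\min I)$ is Bernoulli$(X_s)$ given $\G_s$. Thus,
for uniform $v$ and given $\G_s$, the number $u$ is uniform on $[0,X_s]$ with
probability $X_s$, and uniform on $[X_s,1]$ otherwise. In other words it is
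uniform on $[0,1]$. Therefore
\[
\E\int H\,dM=\E\int H\,ds\,du\,\nu(dp),
\]
which means that $M$ has $(\G_t)$-compensator $ds\,du\,\nu(dp)$. An adapted point
measure whose compensator is deterministic and continuous in time is Poisson with
respect to the filtration \cite[Theorem II.4.8]{JS}.

In particular, a.s.\ no point has $u=1$. So \eqref{defu} gives
$\xi=\one_{u\le X_{t-}}$, and Corollary \ref{jumps} gives the jump.
\end{proof}

\begin{lemma}\label{bracket}
Let $A_t=\int_0^tX_s(1-X_s)\,ds$. Then $Z_t=X_t-x+\alpha A_t$ is a square
integrable $(\G_t)$-martingale, and $\langle Z\rangle=\lambda A$.
\end{lemma}

\begin{proof}
Births do not change $\eta(1)$, and a cross on level $1$ replaces it by
$\eta(1)\eta(2)$. The product $\eta(1)\eta(2)$ is replaced by $\eta(1)$ at a birth
with $\{1,2\}\subset I$, which occurs at rate $\lambda$. It is replaced by
$\eta(1)\eta(2)\eta(3)$ at a cross on level $1$ or $2$. Hence
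\begin{gather*}
\eta_t(1)+\alpha\int_0^t\eta_s(1)(1-\eta_s(2))\,ds,\\
\eta_t(1)\eta_t(2)-\int_0^t\Big[\lambda\,\eta_s(1)(1-\eta_s(2))
-2\alpha\,\eta_s(1)\eta_s(2)(1-\eta_s(3))\Big]ds
\end{gather*}
are $(\F_t)$-martingales. Take the expectation of their increments over $[r,t]$ on
an event of $\G_r$. By \eqref{iid}, each $\eta_s(i)$ with $s\ge r$ may be replaced
there by $X_s$. It follows that
\[
Z_t\qquad\text{and}\qquad X_t^2-\lambda A_t+2\alpha\int_0^tX_s\,dA_s
\]
are $(\G_t)$-martingales, bounded on bounded intervals. By It\^o's formula,
\[
X_t^2+2\alpha\int_0^tX_s\,dA_s=x^2+2\int_0^tX_{s-}\,dZ_s+[Z]_t .
\]
So $[Z]-\lambda A$ is a martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_t$ be the stochastic integral in \eqref{sde}. It is a purely discontinuous
square integrable martingale, with
\[
\langle U\rangle_t=\int_0^tds\int p^2\,\nu(dp)\int_0^1(\one_{u\le X_s}-X_s)^2du
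=(\lambda-c)A_t .
\]
By Corollary \ref{jumps} and Lemma \ref{noise}, $U$ and $Z$ have the same jumps.
Hence $C=Z-U$ is a continuous martingale, so it is orthogonal to $U$, and
\begin{equation}\label{cont}
X=x-\alpha A+U+C,\qquad \langle C\rangle=\langle Z\rangle-\langle U\rangle=cA .
\end{equation}
For $c=0$ this gives $C=0$, which is \eqref{sde}. Uniqueness is proved in the next
subsection.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Two $[0,1]$-valued solutions $X,X'$ of \eqref{sde}, with the same $x$ and $M$, are
indistinguishable.
\end{proposition}

\begin{proof}
Let $D=X-X'$ and $f_\eps(z)=\sqrt{\eps^2+z^2}$. This function is even, convex and
$1$-Lipschitz, and $|z|f_\eps''(z)\le1$. Suppose that $|D_{s-}|=z$ at a point
$(s,u,p)$ of $M$. Then $D$ does not change sign. The value $|D|$ jumps to
$(1-p)z+p$ if $u$ lies between $X_{s-}$ and $X'_{s-}$, and to $(1-p)z$ otherwise.
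For uniform $u$, this jump has mean $0$ and variance $p^2z(1-z)$. Since
$y\mapsto y(1-y)$ is $1$-Lipschitz on $[0,1]$, It\^o's formula gives
\begin{equation}\label{ito}
\E f_\eps(D_t)\le\eps+\alpha\int_0^t\E|D_s|\,ds
+\E\int_0^tds\int r_\eps(|D_s|,p)\,\nu(dp),
\end{equation}
where
\[
r_\eps(z,p)=zf_\eps\big((1-p)z+p\big)+(1-z)f_\eps\big((1-p)z\big)-f_\eps(z)\ge0 .
\]
As $\eps\to0$, $r_\eps\to0$ pointwise, because $f_\eps$ tends to the identity on
$[0,1]$. Moreover $r_\eps(z,p)\le2p^2$. Indeed $r_\eps(0,p)=0$. For $z>0$ and
$p\le1/2$, Taylor's formula and the bound $f_\eps''\le2/z$ on $[z/2,1]$ give
$r_\eps\le p^2$. For $p>1/2$, the Lipschitz property gives $r_\eps\le p\le2p^2$.

Dominated convergence in \eqref{ito} now yields
$\E|D_t|\le\alpha\int_0^t\E|D_s|\,ds$. By Gronwall's lemma, $D=0$.
\end{proof}

As usual, pathwise uniqueness implies uniqueness in law \cite{YW,Kurtz}.

\section{Fixation and non-fixation}

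\subsection{Coming down from infinity}

We use two facts on the coalescent started from infinitely many blocks, both
valid since $\Lambda(\{1\})=0$. By \cite[Proposition 23]{Pitman}, either the
number of blocks is a.s.\ finite at all positive times (the coalescent \emph{comes
down from infinity}), or it is a.s.\ infinite at all times. By \cite{Sch}, the
first case holds if and only if $\sum_{n\ge2}1/\phi(n)<\infty$, where
\[
\phi(n)=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k}
=c\binom n2+n\int p\,\Big(1-\frac1n\sum_{j=0}^{n-1}(1-p)^j\Big)\nu(dp).
\]
The second expression shows that $\phi(n)/n$ is nondecreasing. It must therefore
tend to infinity when the series converges.

Let $R$ be the Markov chain on $\N$ which jumps from $n$ to $n-k+1$ at rate
$\binom nk\lambda_{n,k}$, for $2\le k\le n$, and to $n+1$ at rate $\alpha n$. It is
dominated by a Yule process, so it does not explode. This chain counts the lines
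of the ancestral selection graph \cite{KN}, and is the moment dual of $X$ used in
\cite{BP,Foucart}. Let $Q$ be its generator and $\tau$ its hitting time of $1$.
The next lemma is a Lyapunov argument of the kind found in
\cite{Sch,BP,Foucart}; see \cite{CHS} for more general selection.

\begin{lemma}\label{lyap}
If the coalescent comes down from infinity, then $\kappa:=\sup_n\E_n\tau<\infty$.
\end{lemma}

\begin{proof}
The function $f(n)=\sum_{j=2}^n1/\phi(j)$ is bounded. Since $\phi$ is
nondecreasing, $f(n-k+1)-f(n)\le-(k-1)/\phi(n)$. Hence
$Qf(n)\le-1+\alpha n/\phi(n+1)$ for $n\ge2$, and this is at most $-1/2$ for all
but finitely many $n$.

Put $g(n)=f(n)+a\one_{n\ge2}$. For $n\ge2$ we have $Qg(n)=Qf(n)-a\lambda_{n,n}$,
and $\lambda_{n,n}>0$. So for $a$ large enough, $Qg(n)\le-1/2$ for all $n\ge2$.
Dynkin's formula then gives $\E_n\tau\le2\sup g$.
\end{proof}

\subsection{The fixation criterion}

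Let $\zeta=\inf\{t\ge0:X_t\in\{0,1\}\}$.

\begin{theorem}\label{fix}
If the coalescent comes down from infinity, then a.s.\ $\zeta<\infty$ and
$X_t=X_\zeta$ for all $t\ge\zeta$. Otherwise, a.s.\ $0<X_t<1$ for all $t\ge0$.
\end{theorem}

\begin{proof}
By Lemma \ref{bracket}, $X_t$ and $e^{-\alpha t}(1-X_t)$ are nonnegative
supermartingales. So $X$ is constant after $\zeta$. Together with \eqref{iid},
this gives
\begin{equation}\label{both}
\P(\zeta>t)=\P(\text{both types occur in }\eta_t).
\end{equation}

Fix $t>0$ and $n$. Read the events backwards from time $t$, with a counter started
at $n$. When the counter equals $r$, a birth with $|I\cap[r]|=k\ge2$ changes it to
$r-k+1$, and a cross in $[r]$ changes it to $r+1$. The time-reversed events are
again Poisson, so the counter is a copy of $R$ on $[0,t]$.

\smallskip\noindent\textsc{Step 1.}
Suppose that the coalescent comes down from infinity. The individuals in $[r]$
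just after an event come from levels in $[r']$ just before it, where $r'$ is the
new value of the counter. So if the counter reaches $1$, all entries of
$\eta_t[n]$ are equal. By Lemma \ref{lyap}, this fails with probability at most
$\kappa/t$. Letting $n\to\infty$ in this bound and using \eqref{both}, we get
$\P(\zeta>t)\le\kappa/t$. Hence $\zeta<\infty$ a.s.

\smallskip\noindent\textsc{Step 2.}
Suppose that the coalescent stays infinite. Run the counter with the crosses
ignored, and call its final value $\tilde R$. This has the law of the number of
blocks at time $t$ of the coalescent restricted to $[n]$. So
$\P(\tilde R\ge i)\to1$ as $n\to\infty$, for each $i$.

A birth with $|I\cap[r]|=k\ge1$ moves the occupants of $[r-k+1]$ into $[r]$, and a
death moves nobody up. Hence an individual starting on a level $i\le\tilde R$
stays in $[n]$ until time $t$ or until its death. Thus a.s.\ no member of the
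initial population is pushed to infinity by time $t$.

Individuals of type $0$ never die, so $\eta_t$ contains a $0$. The first $j$
individuals of type $1$ occupy distinct levels while they live, so the number of
survivors among them is a linear death process of rate $\alpha$. They are all dead
at time $t$ with probability $(1-e^{-\alpha t})^j$, which tends to $0$ as
$j\to\infty$. So a.s.\ $\eta_t$ also contains a $1$. By \eqref{both}, $\zeta>t$
a.s., for every $t$.
\end{proof}

\section{The equation with a Kingman component}

The assumption $c=0$ was used only to conclude from \eqref{cont} that $C=0$, and
in the form of the equation for which we proved uniqueness. The general case,
which is Theorem 5.2 of \cite{BP}, follows quickly.

\begin{theorem}
Let $c>0$. On an extension of the probability space there is a Brownian motion
$B$ such that the almost sure, locally uniform limit $X$ of $X^N$ is the unique
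$[0,1]$-valued solution of
\begin{align*}
X_t=x&-\alpha\int_0^tX_s(1-X_s)\,ds+\int_0^t\sqrt{cX_s(1-X_s)}\,dB_s\\
&+\int_{[0,t]\times[0,1]\times(0,1)}p\,(\one_{u\le X_{s-}}-X_{s-})\,\bar M(ds,du,dp).
\end{align*}
\end{theorem}

\begin{proof}
Let $\sigma(y)=\sqrt{cy(1-y)}$, and add an independent Brownian motion $B'$ to the
space and to the filtration $(\G_t)$. By \eqref{cont} and L\'evy's
characterization,
\[
B_t=\int_0^t\one_{\sigma(X_s)>0}\,\sigma(X_s)^{-1}dC_s
+\int_0^t\one_{\sigma(X_s)=0}\,dB'_s
\]
is a Brownian motion, and $C_t=\int_0^t\sigma(X_s)\,dB_s$. This gives the equation.

For uniqueness, note that $(\sigma(y)-\sigma(y'))^2\le c|y-y'|$. So the right side
of \eqref{ito} gains a term which is at most
$\frac c2\,\E\int_0^t|D_s|f_\eps''(D_s)\,ds$. The function $|z|f_\eps''(z)$ is
bounded by $1$ and tends to $0$ pointwise. This term therefore vanishes as
$\eps\to0$, and the proof of Proposition \ref{unique} applies.
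\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} B. Bah and E. Pardoux, The $\Lambda$-lookdown model with selection,
\emph{Stochastic Process. Appl.} 125 (2015), 1089--1126; arXiv:1303.1953.

\bibitem{BPS} B. Bah, E. Pardoux and A. B. Sow, A look-down model with selection,
in \emph{Stochastic Analysis and Related Topics}, Springer Proc. Math. Stat. 22,
2012.

\bibitem{BBMST} M. Birkner, J. Blath, M. M\"ohle, M. Steinr\"ucken and J. Tams, A
modified lookdown construction for the Xi-Fleming--Viot process with mutation and
populations with recurrent bottlenecks, \emph{ALEA} 6 (2009), 25--61.

\bibitem{CHS} F. Cordero, S. Hummel and E. Schertzer, General selection models:
Bernstein duality and minimal ancestral structures, \emph{Ann. Appl. Probab.} 32
(2022); arXiv:1903.06731.

\bibitem{DL} D. A. Dawson and Z. Li, Stochastic equations, flows and
measure-valued processes, \emph{Ann. Probab.} 40 (2012), 813--857.

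\bibitem{DK96} P. Donnelly and T. G. Kurtz, A countable representation of the
Fleming--Viot measure-valued diffusion, \emph{Ann. Probab.} 24 (1996), 698--742.

\bibitem{DK99a} P. Donnelly and T. G. Kurtz, Particle representations for
measure-valued population models, \emph{Ann. Probab.} 27 (1999), 166--205.

\bibitem{DK99b} P. Donnelly and T. G. Kurtz, Genealogical processes for
Fleming--Viot models with selection and recombination, \emph{Ann. Appl. Probab.}
9 (1999), 1091--1148.

\bibitem{EK} A. M. Etheridge and T. G. Kurtz, Genealogical constructions of
population models, \emph{Ann. Probab.} 47 (2019), 1827--1910.

\bibitem{Foucart} C. Foucart, The impact of selection in the
$\Lambda$-Wright--Fisher model, \emph{Electron. Commun. Probab.} 18 (2013),
no.~72; erratum, 19 (2014), no.~15.

\bibitem{GOS} A. Gonz\'alez Casanova, A. Offenstadt and A. Siri-J\'egousse, Moment
duality and propagation of exchangeability, arXiv:2606.28174 (2026).

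\bibitem{Gufler} S. Gufler, Pathwise construction of tree-valued Fleming--Viot
processes, \emph{Electron. J. Probab.} 23 (2018); arXiv:1404.3682.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded
random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, 2nd ed., Springer, 2003.

\bibitem{KN} S. M. Krone and C. Neuhauser, Ancestral processes with selection,
\emph{Theoret. Population Biol.} 51 (1997), 210--237.

\bibitem{Kurtz} T. G. Kurtz, The Yamada--Watanabe--Engelbert theorem for general
stochastic equations and inequalities, \emph{Electron. J. Probab.} 12 (2007),
951--965.

\bibitem{Pitman} J. Pitman, Coalescents with multiple collisions,
\emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{Sagitov} S. Sagitov, The general coalescent with asynchronous mergers of
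ancestral lines, \emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{Sch} J. Schweinsberg, A necessary and sufficient condition for the
$\Lambda$-coalescent to come down from infinity, \emph{Electron. Commun. Probab.}
5 (2000), 1--11.

\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of
stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971),
155--167.

\end{thebibliography}
\end{document}
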